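\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Optimal molecule formation at decayed Feshbach resonances in an ultracold Li-Yb($^3$P$_2$) mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alkali atoms colliding with metastable alkaline-earth-like atoms have broad Feshbach resonances, but fast inelastic loss has been expected to prevent their use for making molecules. We show that the loss spectrum of such a resonance fixes the best possible conversion efficiency. Suppose that the loss coefficient ranges between $K_-$ and $K_+$ across an isolated resonance. In the zero-range description, no combination of field ramps, trap modulation and laser pulses acting on the resonant level turns an atom pair into a stable molecule with probability above $(\sqrt{K_+}-\sqrt{K_-})/(\sqrt{K_+}+\sqrt{K_-})$. A single pulse, given in closed form, reaches this value in the limit of a weak trap. Neither the interaction potentials nor the lifetime of the level is needed to evaluate the limit. We extend the result to overlapping resonances and, for continuous conversion, to the full coupled-channel problem. If the eightfold variation of the loss observed for $^6$Li and $^{174}$Yb($^3P_2$, $m_J=-1$) is resonant in origin, it allows an efficiency of 48\%.
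\end{abstract}

\maketitle

\section{Introduction}

Molecules made from an alkali atom and an alkaline-earth-like atom have a $^2\Sigma$ ground state, which carries both an electric dipole moment and an electron spin. This combination makes them attractive for simulating lattice spin models \cite{Micheli}. The usual route to ultracold molecules begins with a field ramp across a Feshbach resonance \cite{Chin}. Resonances between the ground-state atoms have been found in Rb-Sr and Li-Yb \cite{Barbe,Green}, but they are very narrow.

Much broader resonances occur when the second atom is in its metastable $^3P_2$ state. Dowd {\it et al.} \cite{Dowd} measured the loss coefficient of $^6$Li with $^{174}$Yb($^3P_2$, $m_J=-1$), which we call Yb*. They found that it rises about eightfold between $100\,$G and a peak at $450\,$G. Calculations with fitted short-range potentials attributed the peak to an anisotropy-induced resonance \cite{Dowd,Petrov}. Whether this resonance can produce molecules was left open, and the assessments have been unfavorable. The loss was judged likely to prevent molecule formation \cite{Gonzalez} and to be a possible obstacle to Raman transfer \cite{Petrov}. Measurements in the $m_J=0$ state found large loss and no useful resonance \cite{Schafer}, and the corresponding Rb-Yb* levels are predicted to live a few microseconds at most \cite{Mukherjee}.

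A short-lived level need not be populated appreciably if a laser couples it to a stable one. Feshbach-assisted versions of stimulated Raman adiabatic passage have been proposed \cite{Mackie,Ling,Kuznetsova}, optimal transfer through a decaying level has been analyzed \cite{Yuan}, and a dark state inside a lossy resonance was recently observed \cite{Wang}. The transfer schemes assume a stable initial state. A Li-Yb* pair decays even far from resonance, and it decays into the same channels as the resonant level, so that the two processes interfere.

In this paper we solve the transfer problem with both kinds of loss and their interference included. We find that the best possible probability of forming a stable molecule is
\begin{equation}
\eta=\frac{\sqrt{K_+}-\sqrt{K_-}}{\sqrt{K_+}+\sqrt{K_-}},
\label{eta}
\end{equation}
where, for an isolated resonance, $K_\pm$ are the extremes of the loss coefficient as a function of magnetic field. The quantity that Ref.~\cite{Dowd} used to detect the resonance therefore also determines its value for molecule formation, with no fit of potentials. We prove the bound, construct a pulse that approaches it, derive a version valid for any coupled-channel Hamiltonian, and apply the result to Li-Yb*.

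\section{Description of the laser-coupled Li-Yb* pair}

We set $\hbar=1$ and denote the reduced mass by $\mu$. The pair is described by an entrance-channel wave function $\psi(\vec R)$, the amplitudes $b=(b_1,\dots,b_N)^T$ of $N$ closed-channel levels, and the amplitude $m$ of a stable target level in the electronic ground state. Far below the van der Waals energy, the short-range interaction depends on $\psi$ only through the contact amplitude $p=\partial_R(R\psi)|_{R=0}$. The products of inelastic collisions leave quickly and do not return. The equations of motion are
\begin{align}
i\dot\psi&=H_a\psi+\delta(\vec R)\,(z_0p+z^Tb),\label{eqpsi}\\
i\dot b&=zp+(E-iW/2)\,b+\Omega\, m,\label{eqb}\\
i\dot m&=\Omega^\dagger b.\label{eqm}
\end{align}
Here $H_a$ contains the kinetic energy and the trap, and the Hermitian matrix $E$ holds the level energies, which are tuned by the magnetic field $B$. The vector $\Omega$ holds the laser couplings of the levels to the target, with any detuning absorbed in its phase. The trap, $E$ and $\Omega$ may depend on time in any way. Direct optical coupling to the entrance channel is left out here and restored in Sec.~\ref{cc}.

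The coupled-channel Hamiltonian is real in the atomic basis, even in a magnetic field. The amplitude for decay into exit channel $c$ can thus be written $\alpha_cp+\beta_c^Tb$, with real $\alpha_c$ and $\beta_c$. For any number of exit channels we have
\begin{equation}
K_{\rm bg}=\sum_c\alpha_c^2,\quad w=\sum_c\alpha_c\beta_c,\quad W=\sum_c\beta_c\beta_c^T .
\end{equation}
The background scattering length enters through $z_0=2\pi a_{\rm bg}/\mu$, with $-2\,{\rm Im}\,z_0=K_{\rm bg}$. The coupling $z=g-iw/2\neq0$ combines the real Feshbach coupling $g$ with the interference term $w$. We assume that every combination of levels decays, so that $W$ is positive definite, and that $z_0$, $z$ and $W$ do not depend on $B$.

With the laser off, the zero-energy solution in free space has scattering length $a$ and loss coefficient $K$ given by
\begin{equation}
\frac{2\pi a}{\mu}=z_0-z^T(E-iW/2)^{-1}z,\quad K=-\frac{4\pi}{\mu}{\rm Im}\,a .
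\label{line}
\end{equation}
This $K$ is the coefficient called $K_2'$ in Ref.~\cite{Dowd}. For $N=1$ we write $W=\gamma$, and $E$ is linear in $B$. Equation~(\ref{line}) is then the standard line shape of a decayed resonance, in which $a$ moves around a circle in the complex plane \cite{Hutson07}.

Two fluxes govern the transfer. Equation~(\ref{eqpsi}) means that near the origin
\begin{equation}
\psi=p-\frac{\mu}{2\pi R}(z_0p+z^Tb)+o(1).
\end{equation}
The current through a small sphere gives the rate $F=-d\|\psi\|^2/dt$ at which pairs leave the entrance channel. Equations~(\ref{eqb}) and (\ref{eqm}) give the rate $G=d(|b|^2+|m|^2)/dt$ at which molecular population grows. With a bar denoting complex conjugation,
\begin{align}
F&=K_{\rm bg}|p|^2+2\,{\rm Im}(b^\dagger\bar z\,p),\label{F}\\
G&=2\,{\rm Im}(b^\dagger z\,p)-b^\dagger Wb.\label{G}
\end{align}
The difference $F-G=\sum_c|\alpha_cp+\beta_c^Tb|^2$ is the inelastic loss. None of the controls appears in $F$ or $G$.

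\section{Analysis of the conversion efficiency}

We define two rate coefficients,
\begin{equation}
K_+=K_{\rm bg}+4g^TW^{-1}g,\quad K_-=K_{\rm bg}-w^TW^{-1}w .
\label{Kpm}
\end{equation}
For any real number $s$, let $y=z-s\bar z$ and $v_s=-iW^{-1}y$. Equations~(\ref{F}) and (\ref{G}) give
\begin{equation}
sF-G=sK_{\rm bg}|p|^2-2\,{\rm Im}(b^\dagger y\,p)+b^\dagger Wb .
\end{equation}
Since $y=(1-s)g-i(1+s)w/2$, we also have
\begin{equation}
y^\dagger W^{-1}y=sK_{\rm bg}+\tfrac14\left[(1-s)^2K_+-(1+s)^2K_-\right].
\label{yy}
\end{equation}
Completing the square in $b$ yields the identity
\begin{align}
sF-G={}&(b-v_sp)^\dagger W(b-v_sp)\nonumber\\
&+\tfrac14|p|^2\left[(1+s)^2K_--(1-s)^2K_+\right].
\label{id}
\end{align}

We first use it to relate $K_\pm$ to the spectrum. The choice $s=1$ shows that $K_-$ is the minimum of the loss $F-G$ over $b$ at $p=1$, so $K_-\geq0$. The choice $s=-1$ gives $F+G\leq K_+|p|^2$. The laser-free scattering state has $p=1$, $G=0$ and $F=K(B)$. Hence
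\begin{equation}
K_-\leq K(B)\leq K_+
\label{range}
\end{equation}
at every field. For $N=1$, the factor $(E-i\gamma/2)^{-1}$ in Eq.~(\ref{line}) traces the circle of center $i/\gamma$ and radius $1/\gamma$. The extremes of $K(B)$ are therefore $K_{\rm bg}+2({\rm Re}\,z^2\pm|z|^2)/\gamma$, which equal $K_\pm$. For an isolated resonance, $K_\pm$ are the top and bottom of the loss profile.

We next take $s=\eta$ from Eq.~(\ref{eta}) and write $v=v_\eta$. The last bracket in Eq.~(\ref{id}) then vanishes. The weighted norm
\begin{equation}
V=\eta\|\psi\|^2+|b|^2+|m|^2
\end{equation}
consequently obeys
\begin{equation}
\dot V=G-\eta F=-(b-vp)^\dagger W(b-vp)\leq0 .
\label{Vdot}
\end{equation}
A pair that starts as two atoms has $V=\eta$. At all later times,
\begin{equation}
|b|^2+|m|^2\leq\eta\,(1-\|\psi\|^2)\leq\eta .
\label{bound}
\end{equation}
This proves the bound for every initial motional state, laser pulse, field ramp and trap modulation \cite{footgeneral}.

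Equation~(\ref{Vdot}) also identifies the optimum, which is to hold $b=vp$ throughout. Inserting $b=v_sp$ in Eq.~(\ref{F}) gives
\begin{equation}
F=\tfrac12\left[(1-s)K_++(1+s)K_-\right]|p|^2 .
\label{Fs}
\end{equation}
At $s=\eta$, pairs are removed with the rate coefficient $K_*=\sqrt{K_+K_-}$, and a fraction $\eta$ of them become molecules. An ideal dark state has $b=0$ and therefore $G=0$, while the background loss continues. The decaying level must be given a small amplitude with a definite phase.

The mathematics has precedents in other fields. Equation~(\ref{eta}) is the collisional counterpart of the maximum power gain of a two-port network \cite{Rollett}. For $w=0$ it has the form of the cooperativity bound for a cavity photon source \cite{Goto}. A decreasing weighted norm has also been used to bound spin transfer under cross-correlated relaxation \cite{Khaneja}.

\section{Optimal transfer pulse}

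We now show that the bound is sharp, taking $K_->0$ at first. Consider an isotropic harmonic trap in which the relative motion separates. Let $\omega$ be its frequency, $\ell=(\mu\omega)^{-1/2}$, and $n_0=\pi^{-3/2}\ell^{-3}$ the pair density at contact in its ground state.

When $b=vp$, Eq.~(\ref{eqpsi}) describes two atoms with the complex scattering length $a_*=\mu(z_0+z^Tv)/2\pi$. Their $s$-wave energies ${\cal E}$ solve \cite{Busch}
\begin{equation}
2\,\frac{\Gamma_{\rm E}(3/4-{\cal E}/2\omega)}{\Gamma_{\rm E}(1/4-{\cal E}/2\omega)}=\frac{\ell}{a_*},
\end{equation}
where $\Gamma_{\rm E}$ is Euler's gamma function. For $|a_*|\ll\ell$, one root lies near $3\omega/2$ and is analytic in $a_*/\ell$. Its normalized eigenfunction $\phi$ differs from the oscillator ground state by $O(|a_*|/\ell)$ in norm. The contact amplitude $q$ of $\phi$ satisfies $|q|^2=n_0[1+O(|a_*|/\ell)]$. By Eq.~(\ref{Fs}), this mode decays at the rate $\Gamma=K_*|q|^2$. We measure energies from its real part, so that ${\cal E}=-i\Gamma/2$.

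As in the design of pulses that absorb a photon \cite{Cirac,Gorshkov}, we prescribe a solution and then find the laser field that produces it. At fixed $B$, we take
\begin{equation}
\psi_r=e^{-\Gamma t/2}\phi,\qquad b_r=e^{-\Gamma t/2}qv .
\end{equation}
These satisfy Eq.~(\ref{eqpsi}). They satisfy Eq.~(\ref{eqb}) if
\begin{align}
\Omega(t)&=f\,e^{-\Gamma t/2}/m_r(t),\label{pulse}\\
f&=-q\left[z+(E+i\Gamma/2-iW/2)\,v\right].
\end{align}
Equation~(\ref{eqm}) then becomes $i\bar m_r\dot m_r=f^\dagger vq\,e^{-\Gamma t}$. Using $G=\eta F$ for this solution, we find
\begin{align}
f^\dagger vq&=\nu+i\sigma\Gamma/2,\qquad \sigma=\eta+|qv|^2,\\
\nu&=|q|^2\left(\eta\,g^TW^{-1}w-v^\dagger Ev\right).
\end{align}
For any starting value $m_0>0$, the solution is $m_r=|m_r|e^{i\theta}$, with
\begin{equation}
|m_r|^2=m_0^2+\sigma(1-e^{-\Gamma t}),\quad \dot\theta=-\frac{\nu e^{-\Gamma t}}{|m_r|^2}.
\label{mr}
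\end{equation}
Equations~(\ref{pulse}) and (\ref{mr}) define the pulse. It starts at its peak coupling $\Omega_0=|f|/m_0$ and decreases monotonically.

The prescribed solution begins with a small molecular amplitude, whereas the physical pair begins with $b=m=0$. The physical yield can still be found exactly. Equation~(\ref{Vdot}) holds for all superpositions of solutions driven by the same pulse, so it implies the corresponding relation for the cross term,
\begin{align}
\frac{d}{dt}&\left[\eta\langle\psi_r|\psi\rangle+b_r^\dagger b+\bar m_rm\right]\nonumber\\
&=-(b_r-vp_r)^\dagger W(b-vp)=0 .
\end{align}
The quantity in square brackets keeps its initial value. The Cauchy-Schwarz inequality and $V\leq\eta$ then give
\begin{equation}
\left|\bar m_rm-\eta\langle\phi|\psi(0)\rangle\right|\leq e^{-\Gamma t/2}\sqrt{\sigma(\eta-|m|^2)} .
\label{finiteT}
\end{equation}
Letting $t\to\infty$, we obtain the conversion probability
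\begin{equation}
P=\frac{\eta^2\,|\langle\phi|\psi(0)\rangle|^2}{\eta+|qv|^2+|f|^2/\Omega_0^2}.
\label{P}
\end{equation}
For a pair in the motional ground state, the squared overlap is $1-O(|a_*|^2/\ell^2)$. Both $q$ and $f$ vanish as the trap is weakened. Thus $P\to\eta$ at any fixed peak coupling $\Omega_0$, and Eq.~(\ref{eta}) is the exact optimum. It is also the optimum when $K_-=0$ \cite{footzero}.

For an isolated resonance, the pulse is especially simple. Equation~(\ref{yy}) gives $|v|^2=\eta K_{\rm bg}/\gamma$. Choosing the field so that $E=gw/K_{\rm bg}$ makes $\nu=0$, which removes the chirp and gives $|f|=\sigma\Gamma/(2|qv|)$. Equation~(\ref{P}) becomes
\begin{equation}
P=\frac{\eta\,|\langle\phi|\psi(0)\rangle|^2}{(1+x)\left[1+(1+x)\dfrac{K_*}{K_{\rm bg}}\dfrac{\Gamma\gamma}{4\Omega_0^2}\right]},
\label{P1}
\end{equation}
where $x=K_{\rm bg}\Gamma/(K_*\gamma)$. The laser coupling need only exceed the geometric mean of $\Gamma$ and $\gamma$. It can be much smaller than the width of the level.

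For overlapping resonances, Eq.~(\ref{range}) shows that any two fields give a lower bound on the optimum,
\begin{equation}
\eta\geq\frac{\sqrt{K(B_1)}-\sqrt{K(B_2)}}{\sqrt{K(B_1)}+\sqrt{K(B_2)}} .
\label{lower}
\end{equation}
This holds whatever the number of levels and their magnetic moments. To reach the optimum for $N>1$, however, the couplings to the different levels must be in the ratios set by $f$. A laser with fixed ratios is covered by the next section.

\section{Coupled-channel model}
\label{cc}

For continuous conversion, the zero-range and few-level assumptions can be removed. Let $H$ be the complete coupled-channel Hamiltonian at a fixed field. It may contain the four electronic potentials, the spin-orbit, hyperfine, Zeeman and dipolar terms, and any number of partial waves, as in Refs.~\cite{Dowd,Petrov}. We use only that $H$ is real and symmetric, with a finite scattering length $a$ at the entrance threshold, which we take as zero energy.

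A laser of constant real amplitude $\Omega$ and definite polarization couples the target to a real, square-integrable function $\chi$. This function is the transition dipole operator applied to the target wave function, and it may have components in every channel. The target has detuning $\Delta$, and its population is collected at a rate $\kappa$, for example by optical pumping to another level. In the rotating-wave approximation, the threshold scattering state obeys
\begin{equation}
H\Psi+\Omega m\chi=0,\quad (\Delta-i\kappa/2)m+\Omega\langle\chi|\Psi\rangle=0 .
\end{equation}

Let $\Psi_0$ be the laser-free state with unit incident density, and let ${\cal G}=(i0-H)^{-1}$. We reuse our earlier symbols for
\begin{equation}
z_0=2\pi a/\mu,\quad z=\langle\chi|\Psi_0\rangle,\quad b=\Omega m,
\end{equation}
and set $\Sigma=\langle\chi|{\cal G}|\chi\rangle$ and $W=-2\,{\rm Im}\,\Sigma$. We assume $z\neq0$ and $W>0$. The latter says that $\chi$ is coupled to at least one exit channel. Then $\Psi=\Psi_0+b\,{\cal G}\chi$, with
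\begin{equation}
b=-\frac{z}{\Sigma+(\Delta-i\kappa/2)/\Omega^2}.
\label{bcc}
\end{equation}
Because $H$ is symmetric, the entrance-channel part of ${\cal G}\chi$ behaves as $-\mu z/(2\pi R)$ at large $R$. The scattering length in the light is therefore $\mu(z_0+zb)/2\pi$, and pairs are removed with the rate coefficient
\begin{equation}
F=-2\,{\rm Im}(z_0+zb).
\end{equation}
The imaginary part of $-z/b$ from Eq.~(\ref{bcc}) gives the rate coefficient for collecting molecules,
\begin{equation}
G=\kappa|m|^2=2\,{\rm Im}(\bar bz)-W|b|^2 .
\end{equation}

These are Eqs.~(\ref{F}) and (\ref{G}) with $N=1$ and $p=1$, so the identity~(\ref{id}) applies unchanged. For $\kappa=0$, Eq.~(\ref{bcc}) reproduces the line shape~(\ref{line}) with $E={\rm Re}\,\Sigma+\Delta/\Omega^2$. The coefficients $K_\pm$ are thus the extremes of the loss as the {\it laser frequency} is scanned with the collection turned off. For $\kappa>0$, a suitable choice of $\Delta$ and $\Omega$ produces any $b$ with $G>0$, including $b=v$. It follows that
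\begin{equation}
\sup_{\Delta,\Omega}\frac{G}{F}=\frac{\sqrt{K_+}-\sqrt{K_-}}{\sqrt{K_+}+\sqrt{K_-}}
\label{ccresult}
\end{equation}
for every choice of potentials. Overlapping resonances, field-dependent decay, light shifts and direct photoassociation are all included. In a thermal gas in the threshold regime with $k_BT\ll\kappa$, this is the largest fraction of the removed Li-Yb* pairs that can be collected as molecules. If the laser acts on one isolated level alone, it shifts that level just as the field does, and the laser and magnetic spectra have the same extremes.

The loss $F-G$ is a sum of terms $|\alpha_c+\beta_cb|^2$, one for each open inelastic channel and partial wave. Its minimum over $b$ is $K_-$. With only one such channel, the minimum is zero, which is the interference zero known from Refs.~\cite{Hutson09,Jie}. Equation~(\ref{ccresult}) then allows conversion arbitrarily close to unity, however fast the decay. With several channels, the efficiency is limited only because the background and the laser-coupled amplitude populate them in different proportions.

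\section{Application to the Li-Yb* mixture}

The loss coefficient measured in Ref.~\cite{Dowd} grows by a factor of about eight, to a peak near $2.9\times10^{-10}\,$cm$^3$/s. The threshold formulas apply to these data, since the leading correction at $1.6\,\mu$K, $2k|{\rm Im}\,a|$ with $k$ the relative wave number, is below 3\%. If the variation comes from the tuning of closed-channel levels, Eq.~(\ref{lower}) gives
\begin{equation}
\eta\geq\frac{\sqrt8-1}{\sqrt8+1}\approx0.48 .
\end{equation}
A contrast between 6 and 10 gives values between 0.42 and 0.52.

To estimate the requirements, we treat the peak as a single level with $K_+=8K_-=2.9\times10^{-10}\,$cm$^3$/s. A trap with $\omega/2\pi=100\,$kHz has $\ell=132\,$nm and $n_0=7.8\times10^{13}\,$cm$^{-3}$, so that $\Gamma\approx8\times10^3\,$s$^{-1}$. The text of Ref.~\cite{Dowd} quotes no width. For illustration we assume $\gamma/2\pi=100\,$MHz, which corresponds to $36\,$G for a relative magnetic moment of $2\mu_B$.

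Both $K_{\rm bg}/K_*$ and its inverse are at most $\sqrt8$. Hence $x<4\times10^{-5}$, and for $\Omega_0/2\pi=2\,$MHz the laser term in Eq.~(\ref{P1}) is below 0.023. For $|a_*|\sim100\,a_0$, the overlap costs about 0.2\%. Equations~(\ref{finiteT}) and (\ref{P1}) then give $P\approx0.46$ or more after $1\,$ms. The laser must stay resonant to within $\Gamma$, which calls for a field stable to better than about $1\,$mG.

A field ramp alone does far worse. With $\Omega=0$, Eq.~(\ref{eqb}) gives $d|b|/dt\leq|z||p|-\gamma|b|/2$. Starting from $b=0$,
\begin{equation}
|b|^2\leq\frac{4|z|^2}{\gamma^2}\max_t|p|^2=\frac{K_+-K_-}{\gamma}\max_t|p|^2 .
\end{equation}
For a ramp that leaves the pair in its lowest trap state, this is about $3\times10^{-5}$ with the same parameters. The pulse gains four orders of magnitude and leaves the molecule in a stable level.

Two points remain to be settled by measurement. First, the dominant exit channel is $m_J=-2$ \cite{Dowd}, whose energy release grows with $B$. Part of the observed rise may therefore be a change of background, as the smooth rise seen for $m_J=0$ suggests \cite{Schafer}. The contrast of the local profile should then be used, and contrasts of 4 and 2 give $\eta=0.33$ and $0.17$. Second, we have not calculated transition dipoles, so a target level with the required coupling has yet to be identified. Once one is found, a scan of the laser frequency gives the efficiency through Eq.~(\ref{ccresult}), with no assumption about the origin of the peak.

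Equation~(\ref{eta}) also changes how resonances should be compared. The $m_J=-2$ entrance channel has been favored because its calculated loss is an order of magnitude smaller \cite{Petrov}. A uniform reduction of the loss leaves $\eta$ unchanged, and the best resonance is the one with the largest ratio of peak to minimum. The same criterion applies to other systems. For example, the loss in Na+NaLi collisions varies by more than a factor of 100 across a resonance \cite{Son}, which corresponds to $\eta>0.8$ if a stable triatomic target can be addressed.

\section{Summary and Conclusions}

We have determined the maximum efficiency of molecule formation through a decayed Feshbach resonance in the presence of background loss. For an isolated resonance it depends only on the contrast of the magnetic loss spectrum. It bounds all time-dependent protocols in the zero-range model and is approached by an explicit pulse. The same formula, evaluated with the laser-induced spectrum, is exact for continuous conversion at threshold in the full coupled-channel problem.

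A short lifetime therefore does not rule out a resonance for molecule formation. If its observed contrast is resonant in origin, the Li-Yb* feature at $450\,$G allows nearly half of the pairs to be converted. Useful next steps are a finer scan of this feature, a search for deep loss minima in the $m_J=-2$ channel, and spectroscopy of the transitions to the $^2\Sigma$ ground state.

\begin{thebibliography}{40}
\bibitem{footgeneral} Mixed initial states follow by averaging. Additional stable target levels, with arbitrary Hermitian couplings among the molecular states, leave $G$ unchanged. Decay of the target adds a negative term to $\dot V$. If the center-of-mass motion does not separate, Eq.~(\ref{id}) holds at each center-of-mass position and can be integrated over it. The bound is the same in all these cases.
\bibitem{footzero} For $K_-=0$, use $v_s$ with $0<s<1$ in place of $v$. Equations~(\ref{id}) and (\ref{Fs}) give $F>0$ and $G/F=(1+s)/2$. The construction of the pulse goes through with $\sigma=(1+s)/2+|qv_s|^2$ and $\nu={\rm Re}(f^\dagger v_sq)$. Since $F-G\geq0$, the evolution cannot increase the ordinary distance between two solutions, so $|m-m_r|^2\leq\|\psi(0)-\phi\|^2+|qv_s|^2+m_0^2$. The right side vanishes for a weak trap, giving $P\to(1+s)/2$. Letting $s\to1$ gives $P\to1$. The same choice of $b$ establishes the supremum in Eq.~(\ref{ccresult}) for $K_-=0$.
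\end{thebibliography}

\end{document}
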